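\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newcommand\dx{{\,dx}}
\newcommand\G{\mathcal{G}}
\newcommand\K{\mathcal{K}}
\newcommand\B{\mathcal{B}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\vv{\mathrm{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{The number of bound states of the NLS equation\\on noncompact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We count the bound states of mass $\mu$ and positive frequency of the nonlinear Schr\"odinger equation with exponent $p$ on a noncompact metric graph with $m$ bounded edges. The nonlinearity may be localized in the compact core or act on the half--lines as well. For $2<p\le 6$ we prove that the number of isolated bound states is finite, and asymptotic to a positive multiple of $\mu^{m(p-2)/4}$ as $\mu\to\infty$. For $p>6$ we obtain infinitely many bound states of every mass, without localizing the nonlinearity.
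\end{abstract}

\section{Introduction}

The purpose of this paper is to determine {\em how many} bound states of large prescribed mass the NLS equation has on a noncompact metric graph. We begin with an informal account, and postpone the definitions to Section \ref{setting}.

Let $\G$ be a connected metric graph with finitely many edges, at least one of which is a half--line, and let $\K$ be its {\em compact core}, the union of the bounded edges. A bound state of mass $\mu>0$ is a real function $u\in H^1(\G)$ with $\|u\|^2_{L^2(\G)}=\mu$ which, for some frequency $\lambda\in\R$, solves
\begin{equation}\label{nls}
u''+\kappa(x)|u|^{p-2}u=\lambda u
\end{equation}
on the edges, with Kirchhoff conditions at the vertices. Equivalently, it is a critical point, under the mass constraint, of the energy
\[
E(u)=\frac12\int_\G|u'|^2\dx-\frac1p\int_\G\kappa|u|^p\dx .
\]
Here $p>2$, and $\kappa$ equals $1$ on $\K$ and either $0$ or $1$ on each half--line. The extreme cases are the {\em localized} problem, where $\kappa$ vanishes outside $\K$, and the {\em everywhere nonlinear} problem $\kappa\equiv1$.

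A vertex of degree two with $\kappa=1$ on both sides plays no role. We erase all such vertices, call $m$ the number of bounded edges that are left, and assume $m\ge1$. For the localized problem this only says that $\K$ is not empty. For $\kappa\equiv1$ it only excludes stars of half--lines.

For the localized problem with $2<p<6$, Serra and Tentarelli \cite[Theorem 1.2]{ST} proved by genus theory that there are at least $k$ pairs of bound states, with $\lambda>0$ and $E<0$, as soon as $\mu\ge\mu_k$. Their proof gives $\mu_k$ of order $k^{4/(p-2)}$, that is, about $\mu^{(p-2)/4}$ bound states. A min--max argument of this kind cannot tell whether this is the true number, or even whether the true number is finite. It also needs the energy to be bounded below and the Palais--Smale condition to hold at negative levels. The first property is lost for $p=6$ and large masses. The second is lost when $\kappa\equiv1$, a case left open in \cite[Remark 1.1]{ST}.

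We work instead in the phase plane. To each bound state we attach a vector $k$ of $m$ integers, which records the number of oscillations on each bounded edge. For $p\le6$ the entries of $k$ are at most of order $\mu^{(p-2)/4}$ (Section \ref{periodic}), and a positive proportion of these vectors is attained (Section \ref{construction}). We then let $k$ take {\em real} values, and show that the resulting family of equations is definable in an o--minimal structure (Section \ref{tame}). This bounds the number of solutions for each $k$, and turns the problem into a count of lattice points (Section \ref{proofs}).

Let $\B_\mu\subset H^1(\G)$ be the set of bound states of mass $\mu$ with $\lambda>0$, and let $N(\mu)$ be the number of its isolated points. The main result is an asymptotic law of Weyl type.

\begin{theorem}\label{main}
Let $\G$, $\kappa$ and $m\ge1$ be as above, and let $p\in(2,6]$.
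\begin{itemize}
\item[(i)] For every $\mu>0$ the set $\B_\mu$ has at most $C(1+\mu^{m(p-2)/4})$ connected components, with $C$ independent of $\mu$.
\item[(ii)] There is a constant $C_*=C_*(\G,\kappa,p)\in(0,\infty)$ such that
\begin{equation}\label{weyl}
N(\mu)=\bigl(C_*+o(1)\bigr)\,\mu^{m(p-2)/4}\qquad\text{as }\mu\to\infty .
\end{equation}
If $p<6$, a proportion of these bound states that stays bounded away from zero has negative energy.
\item[(iii)] If $\kappa$ vanishes on some half--line (in particular, for the localized problem), or if $\G$ has a vertex of odd degree, then the number of connected components of $\B_\mu$ is $N(\mu)+O(\mu^{(m-1)(p-2)/4})$ as $\mu\to\infty$.
\end{itemize}
\end{theorem}

Thus the best threshold beyond which there are $k$ pairs of isolated bound states with $\lambda>0$ satisfies
\[
\mu_k\sim(2k/C_*)^{\frac{4}{m(p-2)}}\qquad\text{as }k\to\infty .
\]
The order $k^{4/(p-2)}$ is the correct one only when $m=1$. For the cubic equation on the graph in Figure 1 of \cite{ST}, for instance, the number of bound states grows like $\mu^{19/2}$ rather than $\mu^{1/2}$.

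The construction behind the lower bound also works above the critical exponent.

\begin{theorem}\label{super}
Let $\G$, $\kappa$ and $m\ge1$ be as above, and let $p>6$. For every $\mu>0$ there is a sequence of bound states of mass $\mu$ whose frequencies and energies tend to $+\infty$.
\end{theorem}

For the localized problem, infinitely many bound states with diverging energies were found by Carrillo, Galant, Jeanjean and Troestler \cite{CGJT} by variational methods. What is new in Theorem \ref{super} is that the half--lines may be nonlinear.

\begin{remark}
We count isolated points and components because continuous families do occur. If $\G$ is a line with a loop attached and $\kappa\equiv1$, one can translate a soliton along the line and, at the same time, a periodic solution along the loop.
\end{remark}

\begin{remark}
The restriction to $\lambda>0$ cannot be dropped, since a loop carries infinitely many bound states of any given mass with $\lambda<0$. Generically this is the only obstruction. If $\G$ has no loops then, for almost every choice of the mass and of the lengths of the edges, $\B_\mu$ contains {\em all} the bound states (Proposition \ref{nonpos}). For trees with at most one terminal edge this holds without exception \cite{ST2}.
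\end{remark}

We conclude with some related work. In the everywhere nonlinear problem with $p<6$ and large mass, Adami, Serra and Tilli \cite{AST} found one positive bound state for each bounded edge; see also \cite{BMP}. For $p=6$, ground states of the localized problem are studied in \cite{DT}. For $p>6$, positive solutions are obtained in \cite{BCJS} for the localized problem and in \cite{DJS}, for small masses, when $\kappa\equiv1$. Infinitely many solutions on compact graphs are found in \cite{GW}. Relations between nodal zones, Morse index and norms are established in \cite{CDGJT}. We are not aware of earlier upper bounds or asymptotics for the number of bound states on a general noncompact graph.

Prescribing the number of zeros on each edge is an idea used in \cite{BGK} for the cubic equation on compact stars. Solutions supported on a loop go back to \cite{CFN,NPS}. The counting of lattice points in definable families is taken from \cite{BW}, and the results of o--minimal geometry on which we depend are those of \cite{CLR,KRS,Sp}.

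\section{Functional setting}\label{setting}

Bounded edges $e$ are identified with intervals $[0,\ell_e]$ and half--lines $f$ with $[0,\infty)$. Loops and multiple edges are allowed. An {\em end} at a vertex $\vv$ is an endpoint of an edge lying at $\vv$, so that a loop has two ends at its vertex. The degree of $\vv$ is the number of its ends. The {\em outgoing derivative} of $u$ at an end is $u_e'(0)$ or $-u_e'(\ell_e)$, as appropriate. A half--line is {\em linear} if $\kappa=0$ on it, and {\em nonlinear} otherwise.

Our standing assumptions are that $\G$ is connected, that it has finitely many edges, among which $m\ge1$ bounded ones and at least one half--line, and that
\begin{equation}\label{reduced}
\text{every vertex of degree two lies on a linear half--line.}
\end{equation}
Then $\K$ is connected and contains all the vertices. We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and
\[
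q=p-2,\qquad \gamma=\frac{6-p}{p-2}=\frac4q-1 .
\]

\begin{definition}
A {\em bound state of mass $\mu$} is a continuous function $u:\G\to\R$, of class $H^1$ on each edge, such that $\|u\|_{L^2(\G)}^2=\mu$, equation \eqref{nls} holds on every edge for one and the same $\lambda\in\R$, and the outgoing derivatives at every vertex add up to zero (Kirchhoff condition).
\end{definition}

Multiplying \eqref{nls} by $u$ gives
\begin{equation}\label{lam}
\lambda\mu=\int_\G\kappa|u|^p\dx-\int_\G|u'|^2\dx .
\end{equation}
When $\lambda=\omega^2$ with $\omega>0$, we set $u(x)=\omega^{2/q}w(\omega x)$. Then $w$ solves $w''=w-\kappa|w|^qw$ on the graph with lengths $\omega\ell_e$, with the same vertex conditions, and
\begin{equation}\label{scal}
\mu=\omega^\gamma\int w^2\dx,\qquad E(u)=\omega^{\gamma+2}\int\Bigl(\frac12|w'|^2-\frac\kappa p|w|^p\Bigr)\dx .
\end{equation}
The equation
\begin{equation}\label{ode}
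w''=w-|w|^qw
\end{equation}
has the first integral
\[
h=|w'|^2-W(w),\qquad W(s)=s^2-\frac2p|s|^p .
\]
The even function $W$ increases on $[0,1]$, decreases on $[1,\infty)$, and $W(1)=q/p$. The equilibria are $(0,0)$ and $(\pm1,0)$. The level $h=0$ consists of the origin and two homoclinic orbits, the solitons. All the other orbits are periodic; by a {\em periodic orbit} we always mean a nonconstant one. For a periodic orbit we denote by $T$ the minimal period and by $M$ the integral of $w^2$ over a period.

A solution $w$ is in $H^1$ on a linear half--line if and only if $w'(0)=-w(0)$, and on a nonlinear one if and only if $h=0$. The {\em data} of $u\in\B_\mu$ are the vector $z$ formed by the values $z_e^-,z_e^+\in\R^2$ of $(w,w')$ at the initial and final points of the bounded edges, and by its values $z_f\in\R^2$ at the origins of the half--lines.

\begin{lemma}\label{homeo}
The map $u\mapsto(\omega,z)$ is a homeomorphism of $\B_\mu$ onto its image.
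\end{lemma}

\begin{proof}
It is injective by uniqueness for the Cauchy problem. If $u_j\to u$ in $\B_\mu$, then $\lambda_j\to\lambda$ by \eqref{lam}. Hence $u_j''\to u''$ in $L^2$ on each edge, and the data converge. Conversely, if $(\omega_j,z_j)\to(\omega,z)$, then $u_j\to u$ uniformly on compact sets. All the masses are equal, so $u_j\to u$ in $L^2(\G)$. The $u_j$ are uniformly bounded, so $u_j''$ is bounded in $L^2$, and convergence in $H^1$ follows by interpolation.
\end{proof}

\begin{definition}\label{rot}
The {\em rotation vector} $k\in\N_0^m$ of $u\in\B_\mu$ has entries $k_e=\lfloor\omega\ell_e/T\rfloor$ if $w$ follows on $e$ a periodic orbit of period $T$, and $k_e=0$ otherwise.

A vertex is {\em balanced} for the data $z$ if it lies on no linear half--line and its ends can be grouped in pairs with opposite outgoing derivatives.
\end{definition}

\begin{remark}\label{open}
Having an unbalanced vertex is an open condition on $z$. Moreover, the periodic orbits fill an open set on which $T$ is continuous. Hence, if $u$ has rotation vector $k\in\N^m$, all the bound states close to $u$ have rotation vector in $k+\{-1,0,1\}^m$.
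\end{remark}

\section{Some properties of periodic solutions}\label{periodic}

For $h>0$ let $S_h$ be the solution of \eqref{ode} with $S_h(0)=0$ and $S_h'(0)=\sqrt h$. It is odd and periodic, and its maximum $A>1$ is determined by $h+W(A)=0$. We write $T(h)$ and $M(h)$ for the corresponding values of $T$ and $M$, and $\mathcal E(h)$ for the integral of $\frac12|S_h'|^2-\frac1p|S_h|^p$ over a period.

\begin{lemma}\label{TM}
Let $p>2$. The functions $T$ and $M$ are real analytic on $(0,\infty)$, and the following properties hold.
\begin{itemize}
\item[(i)] $T$ maps $(0,\infty)$ onto itself, $T'<0$, and $T(h)=2\log(1/h)+O(1)$ for $h\le1$.
\item[(ii)] $M(h)$ has a limit $M_0\in(0,\infty)$ as $h\to0$. If $p=6$, then $M$ is strictly decreasing.
\item[(iii)] The integrals of $|S_h'|^2$ and $|S_h|^p$ over a period are bounded for $h\le1$, and $\mathcal E(h)\to\frac{p-6}{2(p+2)}M_0$ as $h\to0$.
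\end{itemize}
\end{lemma}

\begin{proof}
The amplitude $A$ is an analytic function of $h$ with positive derivative, and it ranges over $((p/2)^{1/q},\infty)$. With $\Phi(A,t)=\frac2pA^q(1-t^p)-(1-t^2)$ we have
\[
T=4\int_0^A\frac{ds}{\sqrt{h+W(s)}}=4\int_0^1\frac{dt}{\sqrt{\Phi(A,t)}},\qquad M=4A^2\int_0^1\frac{t^2\,dt}{\sqrt{\Phi(A,t)}} .
\]
Since $\Phi/(1-t)$ is positive and continuous on $[0,1]$, both functions are analytic. Also $T'<0$, and $T\to0$ as $h\to\infty$.

Let $h\le1$. The contribution of $[1,A]$ to the first integral is bounded, because there $h+W$ is concave, at least $q/p$ at $s=1$, and zero at $s=A$. On $(0,1]$ we have $W(s)\ge\frac qps^2$, and so
\[
0\le(h+W(s))^{-1/2}-(h+s^2)^{-1/2}\le Cs^{p-3}.
\]
As $\int_0^1(h+s^2)^{-1/2}ds=\frac12\log(1/h)+O(1)$, this proves (i).

As $h\downarrow0$, $\Phi$ decreases to $t^2-t^p$, which gives the limit $M_0$. For $p=6$ we have $M=4\int_0^1t^2(A^{-4}\Phi)^{-1/2}dt$, and $A^{-4}\Phi=\frac13(1-t^6)-A^{-4}(1-t^2)$ increases with $A$. This proves (ii).

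Finally, let $P_1$ and $P_2$ be the two integrals in (iii). The equation gives $P_1+M=P_2$, and the first integral gives $P_1-M+\frac2pP_2=hT$. Hence
\[
P_1=\frac{qM+p\,hT}{p+2},\qquad\mathcal E=\frac{(p-6)M+q\,hT}{2(p+2)},
\]
and $hT\to0$ by (i).
\end{proof}

The next inequality is the source of all the upper bounds.

\begin{lemma}\label{apriori}
If $p\in(2,6]$, every periodic orbit of \eqref{ode} satisfies $T^\gamma M\ge1/6$.
\end{lemma}

\begin{proof}
We may assume that $w(0)=A=\max|w|$. Then $w''(0)\le0$, so $A\ge1$. The function $w'$ vanishes at $0$ and $T$ and solves $y''+((p-1)|w|^q-1)y=0$. By Sturm comparison, $T\ge\pi(5A^q)^{-1/2}\ge A^{-q/2}$. Since $|w''|\le2A^{q+1}$, we have $w\ge A/2$ on $[0,(2A^q)^{-1/2}]\subset[0,T]$. Therefore $M\ge A^{2-q/2}/6$, and it remains to note that $\gamma\ge0$ and $\gamma q/2=2-q/2$.
\end{proof}

\section{Bound states with a prescribed number of zeros}\label{construction}

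We number the bounded edges $e_1,\dots,e_m$ so that the loops come last, and call $\ell_i$ their lengths. For $r>0$ and $\eta\in(0,1/4]$ we set
\[
\Lambda_i=4^{-i}\ell_i,\qquad Q(r,\eta)=\{k\in\N^m:\ |k_i-r\Lambda_i|\le\eta r\Lambda_i\ \text{ for all }i\}.
\]
For fixed $\eta$ and large $r$, this set has at least $c\,r^m$ elements. The weights $4^{-i}$ will give the first integrals on different edges very different sizes. This is what allows us to solve the Kirchhoff conditions on an arbitrary graph.

\begin{proposition}\label{exist}
Consider the following two situations.
\begin{itemize}
\item[(a)] $p\le6$, $\mu$ is large, and $r=\varepsilon\mu^{q/4}$, for suitable $\varepsilon,\eta>0$ independent of $\mu$.
\item[(b)] $p>6$, $\mu>0$ is arbitrary, $\eta=1/4$ and $r$ is large.
\end{itemize}
In both cases, for every $k\in Q(r,\eta)$ there exists $u_k\in\B_\mu$ with exactly $2k_i$ zeros in the part $[0,\ell_i)$ of $e_i$, for all $i$. Its rotation vector belongs to $k-\{0,1\}^m$, and either $u_k$ has an unbalanced vertex or it is isolated in $\B_\mu$. Moreover $\lambda(u_k)\ge c\,r^2$ and, if $p\ne6$,
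\begin{equation}\label{ener}
\frac{E(u_k)}{p-6}\ge c\,r^{\gamma+3},
\end{equation}
where $c>0$ does not depend on $\mu$, $r$, $k$.
\end{proposition}

\begin{proof}
{\em Step 1: the levels.} Take $r$ so large that $r\Lambda_i\ge12$ for all $i$, and fix $k\in Q(r,\eta)$. For $\theta\in[-1,1]^m$ and $\omega>0$, define $h_i=h_i(\theta,\omega)>0$ by
\begin{equation}\label{hi}
\omega\ell_i=(k_i+\theta_i)\,T(h_i).
\end{equation}
Since $\frac23r\Lambda_i\le k_i+\theta_i\le\frac43r\Lambda_i$, setting $t=\omega/r$ we find
\begin{equation}\label{Ti}
\tfrac34\,4^it\le T(h_i)\le\tfrac32\,4^it .
\end{equation}
In particular $T(h_1)\ge3t$ and $T(h_{i+1})-T(h_i)\ge6t$. By Lemma \ref{TM} there is $t_0$, depending only on $p$ and $m$, such that for $\omega\ge\omega_-:=t_0r$
\begin{equation}\label{hier}
h_1<\min\Bigl\{\frac2p,\frac qp\Bigr\},\qquad h_{i+1}\le\frac{h_i}{4m^2},\qquad\frac{M_0}2\le M(h_i)\le2M_0,
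\end{equation}
and, if $p\ne6$, the numbers $\mathcal E(h_i)/(p-6)$ are bounded below by a positive constant. From now on $\omega\ge\omega_-$.

\smallskip
{\em Step 2: a family of trial functions.} We call $\varphi$ the {\em phase} of the point $(S_h,S_h')(\varphi T(h))$. For $a\in[0,1]$ there is a unique $\vartheta(h,a)\in[0,\frac14)$ with $S_h(\vartheta T(h))=a$, and it is continuous in $(h,a)$. At the phases $\vartheta$ and $\frac12-\vartheta$, the function $S_h$ has the value $a$ and the derivatives $\sqrt{h+W(a)}$ and $-\sqrt{h+W(a)}$ respectively. At the phase $\frac14$ its derivative vanishes.

Suppose first that $\K$ has more than one vertex. Let $V_0$ be the set of the vertices of degree at least two, and introduce an unknown $a_\vv\in[0,1]$ for each $\vv\in V_0$. Let $i(\vv)$ be the least index of a bounded edge incident at $\vv$. This edge is not a loop, since $\K$ is connected.

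To each end of $e_i$ at $\vv\in V_0$ we assign one of the phases $\vartheta(h_i,a_\vv)$ and $\frac12-\vartheta(h_i,a_\vv)$. We choose the one that makes the {\em outgoing} derivative positive if $i=i(\vv)$, and negative otherwise. To an end at a vertex of degree one we assign the phase $\frac14$. On the half--lines at $\vv$ we let $w$ be the nonincreasing $H^1$ solution with $w(0)=a_\vv$.

If instead $\K$ has a single vertex, we take $V_0=\emptyset$, assign the phase $0$ to all the ends of the loops, and let $w=0$ on the half--lines.

In both cases, call $\varphi_i^-,\varphi_i^+\in[0,\frac12]$ the phases assigned to the initial and final ends of $e_i$, and set
\[
w(x)=S_{h_i}\bigl(x+\varphi_i^-T(h_i)\bigr),\qquad x\in[0,\omega\ell_i].
\]
By \eqref{hi} the phase at $x=\omega\ell_i$ is $\varphi_i^-+k_i+\theta_i$. Therefore $w$ yields an element of $\B_\mu$ provided that
\begin{align}
&\theta_i-(\varphi_i^+-\varphi_i^-)=0,\qquad i=1,\dots,m,\label{eq1}\\
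&F_\vv:=\sqrt{h_{i(\vv)}+W(a_\vv)}-\sum\nolimits'\sqrt{h_j+W(a_\vv)}\label{eq2}\\
&\hspace{4cm}-n_\vv'\sqrt{W(a_\vv)}-n_\vv a_\vv=0,\qquad\vv\in V_0,\nonumber\\
&\mathfrak m:=\omega^\gamma\int w^2\dx=\mu .\label{eq3}
\end{align}
Here $\sum'$ runs over the ends at $\vv$ of the bounded edges $e_j$ with $j\ne i(\vv)$, while $n_\vv$ and $n_\vv'$ are the numbers of linear and nonlinear half--lines at $\vv$. When $\K$ has a single vertex, the Kirchhoff condition follows from \eqref{eq1}, because the two ends of each loop cancel.

The left--hand sides are continuous in $(\theta,a,\omega)$. By the Poincar\'e--Miranda theorem \cite{Ku}, the system has a solution in the box $[-1,1]^m\times[0,1]^{V_0}\times[\omega_-,\omega_+]$ if, in each equation, the difference of the two sides has opposite signs on the corresponding pair of opposite faces. For \eqref{eq1} and the faces $\theta_i=\pm1$ this is clear.

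\smallskip
{\em Step 3: the Kirchhoff conditions.} The sum $\sum'$ has fewer than $2m$ terms, all with $j>i(\vv)$. By \eqref{hier}, $F_\vv>0$ when $a_\vv=0$.

When $a_\vv=1$, each end other than that of $e_{i(\vv)}$ subtracts at least $\sqrt{q/p}$. If $\vv$ has degree at least three, then $F_\vv\le\sqrt{h_1+q/p}-2\sqrt{q/p}<0$. If $\vv$ has degree two, then \eqref{reduced} gives $F_\vv\le\sqrt{h_1+q/p}-1<0$.

\smallskip
{\em Step 4: the mass.} The edge $e_i$ contains between $k_i-1$ and $k_i+1$ periods, and the half--lines give a bounded contribution. Hence
\begin{equation}\label{mass}
\mathfrak m=\omega^\gamma\Bigl(\sum_ik_iM(h_i)+O(1)\Bigr),
\end{equation}
where $O(1)$ is bounded in terms of $p$ and $\G$ only.

Let $p\ne6$ and $\eta=1/4$. For large $r$, \eqref{hier} and \eqref{mass} give $c_1r\omega^\gamma\le\mathfrak m\le c_2r\omega^\gamma$ with positive constants $c_1,c_2$. Note that $r\omega_-^\gamma=t_0^\gamma r^{4/q}$.

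If $p<6$, choose $\varepsilon$ with $c_2t_0^\gamma\varepsilon^{4/q}<1$ and take $r=\varepsilon\mu^{q/4}$. Then $\mathfrak m<\mu$ at $\omega_-$, and $\mathfrak m>\mu$ at a sufficiently large $\omega_+$, because $\gamma>0$.

If $p>6$, then $\mathfrak m>\mu$ at $\omega_-$ for all large $r$, and $\mathfrak m<\mu$ at a sufficiently large $\omega_+$, because $\gamma<0$.

If $p=6$, then $\gamma=0$. Define $h_*$ by $T(h_*)=\frac32\,4^mt_0$. At $\omega=\omega_-$ we have $h_i\ge h_*$ by \eqref{Ti}, so that $M(h_i)\le M(h_*)<M_0$ by Lemma \ref{TM}. Choose $\eta\in(0,1/4]$ and $b$ with
\[
(1+\eta)M(h_*)<b<(1-\eta)M_0,
\]
and take $r=\mu/(b\sum_i\Lambda_i)$, which is a constant multiple of $\mu=\mu^{q/4}$. At $\omega_-$ we have $\mathfrak m\le(1+\eta)M(h_*)\mu/b+O(1)$, which is less than $\mu$ for large $\mu$. As $\omega\to\infty$ the $h_i$ tend to zero uniformly, so $\liminf\mathfrak m\ge(1-\eta)M_0\mu/b-O(1)>\mu$. Again a sufficiently large $\omega_+$ will do.

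\smallskip
{\em Step 5: properties of the solution.} Let $u_k$ be the bound state just obtained. By Step 3, $a_\vv\in(0,1)$ for all $\vv\in V_0$. Thus the phases $\varphi_i^\pm$ are either all in $(0,\frac12)$ or all zero. Along $e_i$ the phase runs from $\varphi_i^-$ to $k_i+\varphi_i^+$, which gives the number of zeros. The rotation vector has entries $\lfloor k_i+\theta_i\rfloor$ with $|\theta_i|\le\frac12$. Next, $\lambda\ge t_0^2r^2$, and by \eqref{scal} and Lemma \ref{TM}(iii)
\[
E(u_k)=\omega^{\gamma+2}\Bigl(\sum_ik_i\mathcal E(h_i)+O(1)\Bigr).
\]
Since $\gamma+2>0$, this implies \eqref{ener} for large $r$.

If $\K$ has more than one vertex, no vertex is balanced. Indeed, a vertex either has degree one, or lies on a linear half--line, or has one positive and at least two negative outgoing derivatives and no others.

If $\K$ has a single vertex $\vv$, we show that $u_k$ is isolated. Let $\tilde u\in\B_\mu$ be close to $u_k$, and let $\tilde w$, $\tilde\omega$ correspond to it. On each loop, $\tilde w'$ is positive at both endpoints, and the two values are equal by conservation of $h$. So the loops do not contribute to the Kirchhoff condition. On the half--lines $\tilde w$ is small, and hence $|\tilde w|$ is nonincreasing. If $\tilde w(\vv)\neq0$, all the outgoing derivatives on the half--lines would then have the strict sign of $-\tilde w(\vv)$, which is impossible. Thus $\tilde w$ vanishes on the half--lines and, by continuity, equals $S_h$ on $e_i$, with $T(h)=\tilde\omega\ell_i/k_i$. It follows that $\tilde u$ is determined by $\tilde\omega$, and that $\tilde\omega$ solves
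\[
\tilde\omega^\gamma\sum_ik_iM\bigl(T^{-1}(\tilde\omega\ell_i/k_i)\bigr)=\mu .
\]
The left--hand side is analytic in $\tilde\omega$, and it is not constant by Step 4. The solutions are therefore isolated, and $\tilde u=u_k$.
\end{proof}

\section{Tameness of the set of bound states}\label{tame}

An {\em o--minimal structure} is a collection of subsets of the spaces $\R^d$, called {\em definable}, with the following properties. It contains the semialgebraic sets, it is closed under Boolean operations, products and projections, and its members in $\R$ are finite unions of points and intervals. A map is definable if its graph is. We use the following standard facts \cite{vdD}.

\begin{itemize}
\item[(O1)] Any set described by a first--order formula involving definable sets is definable. In particular, compositions and partial derivatives of definable functions are definable.
\item[(O2)] In a definable family of sets, the number of connected components is uniformly bounded.
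\item[(O3)] A definable set is a finite union of $C^1$ manifolds, and so it has a dimension. If $F$ is a definable map on $X$ whose fibres have dimension at most $d$, then $\dim X\le\dim F(X)+d$. For any definable $F$ on $X$, the points with an infinite fibre form a definable set of dimension less than $\dim X$.
\end{itemize}

The structure we need is provided by the next statement, which collects known results.

\begin{theorem}[\cite{CLR,KRS,Sp}]\label{structure}
There is an o--minimal structure in which the following functions are definable.
\begin{itemize}
\item[(a)] The exponential, and the restrictions of real analytic functions to compact boxes.
\item[(b)] The integrals $y\mapsto\int_\R F(y,t)\,dt$, on the set where they converge absolutely, whenever $F$ is globally subanalytic (that is, definable from restricted analytic functions alone).
\item[(c)] The transition maps of the following families. Let $\Gamma$ be a polycycle of a planar analytic vector field, whose vertices are hyperbolic saddles with irrational ratios of eigenvalues. Consider an analytic unfolding of the field near $\Gamma$, with the same singular points and the same linear parts at these points. At a vertex, take two small analytic sections, transverse to the incoming and to the outgoing side. The transition map between them is regarded as a function of the initial point (close to $\Gamma$) and of the (small) parameters.
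\end{itemize}
\end{theorem}

Indeed, the structure $\R_{\mathcal Q}$ of Kaiser, Rolin and Speissegger is o--minimal and defines the restricted analytic functions and the maps in (c); see \cite[Theorem A and Proposition 8.1]{KRS}. Its Pfaffian closure is o--minimal and defines the exponential \cite{Sp}. Then (b) follows from \cite{CLR}, where these integrals are expressed as polynomials in globally subanalytic functions and their logarithms. From now on ``definable'' refers to this structure. Real powers are definable by (a).

Our first task is to prove that the time spent, and the mass accumulated, along an arc of orbit of \eqref{ode} are definable. The delicate point is the passage near the saddle, where small divisors appear if $p$ is irrational.

\begin{lemma}\label{saddle}
Let $f$ be real analytic near $(0,0)\in\R^2$. For $\delta>0$ small, the function
\[
G_f(x,y,t)=\int_t^1f\Bigl(\frac{xt^2}{s^2},\,ys^q\Bigr)\frac{ds}s,\qquad|x|,|y|\le\delta,\quad0<t\le1,
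\]
is definable.
\end{lemma}

\begin{proof}
Write $f=\sum a_{ij}x^iy^j$. If $q$ is rational, termwise integration gives
\[
G_f=\Psi(xt^2,y)-\Psi(x,yt^q)+\log\frac1t\sum_{qj=2i}a_{ij}(xt^2)^iy^j,\qquad\Psi(x,y)=\sum_{qj\ne2i}\frac{a_{ij}x^iy^j}{qj-2i}.
\]
The denominators are bounded away from zero, so $\Psi$ converges and (a) suffices.

Let $q$ be irrational. Since constants contribute a multiple of $\log t$, we may assume that $f(0,0)=0$. Since $G_f$ is analytic for $t$ in compact subsets of $(0,1]$, it is enough to consider small $t$. Fix a small $c>0$. In the plane $(\xi_1,\xi_2)$ put $\zeta_i=\xi_i(1-\xi_i)$, and consider the system
\[
\dot\xi_1=-2\zeta_1(1-2\xi_2)\Bigl(1+\epsilon f\Bigl(\frac{x\zeta_1}c,\frac{y\zeta_2}c\Bigr)\Bigr),\qquad\dot\xi_2=q\,\zeta_2(1-2\xi_1),
\]
with small parameters $(\epsilon,x,y)$. The boundary of the unit square is a polycycle. Near it the only singular points are the four corners. Their linear parts do not depend on the parameters, and have eigenvalues $(-2,q)$ or $(2,-q)$. So Theorem \ref{structure}(c) applies.

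Near the origin $(\zeta_1,\zeta_2)$ are analytic coordinates. Writing $\zeta_2=cs^q$, the orbits satisfy
\[
\frac{d\log\zeta_1}{d\log s}=-2\Bigl(1+\epsilon f\Bigl(\frac{x\zeta_1}c,ys^q\Bigr)\Bigr).
\]
The orbit through $(\zeta_1,\zeta_2)=(c,ct^q)$ meets the section $\zeta_2=c$ at $\zeta_1=D(t,\epsilon,x,y)$, where $D$ is definable for small values of its arguments. For $\epsilon=0$ this orbit is $\zeta_1=ct^2/s^2$. Therefore $\partial_\epsilon\log D|_{\epsilon=0}=-2G_f(x,y,t)$, and we conclude by (O1).
\end{proof}

\begin{lemma}\label{integrals}
For $\alpha\in\{0,2\}$, the function
\[
(h,s_1,s_2)\mapsto\int_{s_1}^{s_2}\frac{s^\alpha\,ds}{\sqrt{h+W(s)}}
\]
is definable on the set where $0\le s_1\le s_2$ and $h+W>0$ on $(s_1,s_2)$. The divergent case $\alpha=h=s_1=0$ is excluded.
\end{lemma}

\begin{proof}
Let $\rho=\min\{|h|^{1/2},|h|^{1/p}\}$ and fix $\delta>0$ small. If $s>0$ and $h+W(s)>0$, then $s\le\delta^{-1}\max\{1,\rho\}$. Hence $s$ belongs to one of the intervals
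\[
(0,\delta\rho],\qquad[\delta\rho,\rho/\delta],\qquad[\delta,1/\delta],\qquad[\rho/\delta,\delta].
\]
Their endpoints are definable functions of $h$, so we may assume that $(s_1,s_2)$ is contained in one of them.

In the first interval we have $h>0$, and both $s^2/h$ and $s^p/h$ are at most $\delta^2$. We expand the integrand in powers of these two quantities and integrate termwise; the divisors $\alpha+1+2i+pj$ are at least $1$. This gives a primitive of the form $h^{-1/2}s^{\alpha+1}\Psi(s^2/h,s^p/h)$, with $\Psi$ a convergent series.

In the second and third intervals we substitute $s=\rho t$ and $s=t$. Up to a definable factor we obtain $\int_{t_1}^{t_2}t^\alpha(c_0+c_1t^2+c_2t^p)^{-1/2}dt$, with $\delta\le t_1\le t_2\le1/\delta$ and with $c_0,c_1,c_2$ definable functions of $h$. Since $t^p$ is analytic on $[\delta,1/\delta]$, Theorem \ref{structure}(b) applies.

In the last interval $|h|/s^2\le\delta^2$, and the integrand is $s^{\alpha-1}f(h/s^2,s^q)$, with $f(x,y)=(1+x-\frac2py)^{-1/2}$. For $\alpha=0$ the integral equals $G_f(h/s_1^2,s_2^q,s_1/s_2)$. For $\alpha=2$ we write $f(x,y)=f(0,y)+xf_1(x,y)$. The first term has a primitive $s^2\Psi(s^q)$, with $\Psi$ convergent. The second contributes $h\,G_{f_1}(h/s_1^2,s_2^q,s_1/s_2)$, and is absent if $h=0$. Lemma \ref{saddle} completes the proof.
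\end{proof}

Suppose that $z^-\in\R^2$ is not an equilibrium and that $z^+$ lies on its forward orbit. Let $\tau\ge0$ be the first time at which the solution starting from $z^-$ reaches $z^+$, and let $I=\int_0^\tau w^2\dx$. This arc of orbit is made of a bounded number of pieces on which $w$ and $w'$ do not change sign. Therefore $\tau$ and $I$ are definable functions of $(z^-,z^+)$, by Lemma \ref{integrals}. For the same reason $T$ and $M$ are definable, and so is the integral of $w^2$ over a half--line as a function of $z_f$.

We can now let the rotation vector take real values.

\begin{definition}\label{X}
For $\mu>0$ and $k\in[0,\infty)^m$, let $X(\mu,k)$ be the set of the pairs $(\omega,z)$, with $\omega>0$, that satisfy the following conditions.
\begin{itemize}
\item[(X1)] The data $z$ satisfy the continuity and Kirchhoff conditions at every vertex, and each $z_f$ is the initial datum of an $H^1$ solution on the half--line $f$. We call $I_f$ the integral of the square of this solution.
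\item[(X2)] For each bounded edge $e$ one of three cases occurs, which also defines $I_e$:
\begin{itemize}
\item $z_e^\pm$ lie on one periodic orbit, $\omega\ell_e=\tau+k_eT$, and $I_e=I+k_eM$;
\item $k_e=0$, $z_e^-$ lies on a homoclinic orbit, $z_e^+$ lies on its forward orbit, $\omega\ell_e=\tau$, and $I_e=I$;
\item $k_e=0$, $z_e^-=z_e^+=(a,0)$ is an equilibrium, and $I_e=\omega\ell_ea^2$.
\end{itemize}
\item[(X3)] $\omega^\gamma\bigl(\sum_eI_e+\sum_fI_f\bigr)=\mu$.
\end{itemize}
\end{definition}

The family $X(\mu,k)$ is definable. For $k\in\N_0^m$, the set $X(\mu,k)$ consists exactly of the pairs $(\omega,z)$ of the elements of $\B_\mu$ with rotation vector $k$. By Lemma \ref{homeo} we may identify
\begin{equation}\label{union}
\B_\mu=\bigcup_{k\in\N_0^m}X(\mu,k).
\end{equation}

\begin{proposition}\label{bounds}
Let $p\in(2,6]$. There are constants $B$ and $C_0$ such that every $X(\mu,k)$ has at most $B$ connected components, and is empty unless $k\in[0,C_0\mu^{q/4}]^m$.
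\end{proposition}

\begin{proof}
The first claim is (O2). If $(\omega,z)\in X(\mu,k)$ and $k_e>0$, then $\omega\ell_e\ge k_eT$. Since $\gamma\ge0$, Lemma \ref{apriori} gives
\[
\mu\ge\omega^\gamma k_eM\ge\ell_e^{-\gamma}k_e^{4/q}\,T^\gamma M\ge\tfrac16\,\ell_e^{-\gamma}k_e^{4/q}.\qedhere
\]
\end{proof}

It remains to show that continuous families of solutions are rare. Let $\Sigma$ be the definable set of the data $z$ that satisfy (X1), have at least one unbalanced vertex, and for which $z_e^-$ and $z_e^+$ lie on the same level $h_e\ne0$, for every bounded edge $e$.

\begin{lemma}\label{dim}
The dimension of $\Sigma$ is at most $m$.
\end{lemma}

\begin{proof}
We split $\Sigma$ into finitely many definable pieces. On each piece the set $D$ of the balanced vertices is fixed, and so is a pairing of the ends at each $\vv\in D$ as in Definition \ref{rot}. Let $a_\vv$ denote the value at $\vv$.

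We claim that, on each piece, the map $z\mapsto((h_e)_e,(a_\vv)_{\vv\in D})$ has finite fibres. The numbers $h_e$ and $a_\vv$ determine $z$ up to signs. So we must show that, given the $h_e$, only finitely many values $a=a_\vv$ are possible at a vertex $\vv\notin D$. The Kirchhoff condition at $\vv$ reads
\begin{equation}\label{kir}
\sum_j\sigma_j\sqrt{h_j+W(a)}=n_\vv a,\qquad\sigma_j=\pm1,
\end{equation}
where $j$ runs over the ends at which $\kappa=1$, with $h_j=0$ for half--lines, and $n_\vv$ is the number of linear half--lines at $\vv$.

Suppose that, for some choice of the signs, \eqref{kir} has infinitely many solutions. Then it holds on an interval. We may assume that this interval avoids $0$ and $\pm1$ and that all the radicands are positive on it. Moving $a$ towards the point $\pm1$ of the same sign increases $W(a)$, so the identity persists, by analyticity, up to and beyond that point. Differentiating there gives $n_\vv=0$, since $W'(\pm1)=0$. Now, the functions $t\mapsto\sqrt{c+t}$ with distinct $c$ are linearly independent on every interval. Hence the signs $\sigma_j$ add up to zero within each group of ends with the same $h_j$. This choice of signs therefore makes $\vv$ balanced, and it does not occur on our piece. The claim is proved.

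Paired ends have the same $h$. Since $h_e\ne0$, ends of bounded edges are paired with ends of bounded edges; let $P$ be the number of these pairs. Joining paired ends links the bounded edges into {\em chains}, which are open or closed. If $c$ of the chains are closed, the total number of chains is $m-P+c$. As $h_e$ is constant along a chain, (O3) shows that the piece has dimension at most
\begin{equation}\label{dimbound}
m-P+c+|D| .
\end{equation}

Consider finally an auxiliary multigraph. Its nodes are the vertices in $D$, the closed chains, and one more node $*$, which stands for all the open chains and all the unbalanced vertices. For each of the $P$ pairs, we join its vertex to the node of its chain. If a bounded edge has an end at a vertex of $D$, the corresponding nodes are adjacent. If it has an end at an unbalanced vertex, it belongs to an open chain, and both correspond to $*$. Since $\K$ is connected and has an unbalanced vertex, the multigraph is connected. It has $|D|+c+1$ nodes and $P$ edges, so $P\ge|D|+c$. Hence \eqref{dimbound} is at most $m$.
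\end{proof}

We say that $k\in(0,\infty)^m$ is {\em singular} for $\mu$ if $X(\mu,k)$ contains infinitely many points with an unbalanced vertex. By (O2) this is a definable condition on $(\mu,k)$.

\begin{proposition}\label{singular}
Let $p\in(2,6]$. For every $\mu>0$, the singular vectors form a set of measure zero.
\end{proposition}

\begin{proof}
Let $Y$ be the set of the triples $(k,\omega,z)$ such that $k\in(0,\infty)^m$, $(\omega,z)\in X(\mu,k)$ and $z$ has an unbalanced vertex. Only the first case of (X2) can occur. Thus $z\in\Sigma$ and $k_e=(\omega\ell_e-\tau_e)/T_e$, with the obvious notation. Substituting in (X3), we obtain
\[
\alpha(z)+\beta(z)\,\omega=\mu\,\omega^{-\gamma},\qquad\beta(z)=\sum_e\frac{\ell_eM_e}{T_e}>0,
\]
for some function $\alpha$. Since $\gamma\ge0$, the data $z$ determine $\omega$, and hence $k$. So $\dim Y\le\dim\Sigma\le m$. The singular vectors are the points over which the projection $(k,\omega,z)\mapsto k$ has an infinite fibre. By (O3) they form a set of dimension less than $m$.
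\end{proof}

\section{Proof of the main results}\label{proofs}

Throughout this section $R=\mu^{q/4}$. We need a simple instance of the principle in \cite{BW}, for which we include the proof.

\begin{lemma}\label{lattice}
Let $\nu:(0,\infty)\times[0,\infty)^m\to\N_0$ be bounded and definable, with $\nu(\mu,k)=0$ for $k\notin[0,C_0R]^m$. Then, as $\mu\to\infty$,
\[
\sum_{k\in\N_0^m}\nu(\mu,k)=\int\nu(\mu,k)\,dk+O(R^{m-1}),
\]
and $R^{-m}\int\nu(\mu,k)\,dk$ has a finite limit.
\end{lemma}

\begin{proof}
By (O2), the restriction of $\nu(\mu,\cdot)$ to a line parallel to a coordinate axis is piecewise constant, with a uniformly bounded number of pieces. Its sum over the integers and its integral thus differ by a bounded amount. We replace the $m$ sums by integrals one at a time, and each replacement costs $O(R^{m-1})$.

Next, $R^{-m}\int\nu(\mu,k)\,dk=\int_{[0,C_0]^m}\nu(\mu,\mu^{q/4}y)\,dy$. For fixed $y$, the integrand is a definable function of $\mu$ with finitely many values, so it is eventually constant. The limit exists by dominated convergence.
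\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{union} and Proposition \ref{bounds}, the set $\B_\mu$ has at most $B(C_0R+1)^m$ connected components. This is (i).

For $k\in[1,\infty)^m$, let $\nu(\mu,k)$ be the number of the points of $X(\mu,k)$ that are isolated in
\[
\bigcup_{i\in\{-1,0,1\}^m}X(\mu,k+i),
\]
and let $\nu(\mu,k)=0$ for the other $k$. Each of these points is a component of $X(\mu,k)$. So $\nu\le B$, and $\nu$ is definable. By Remark \ref{open}, for $k\in\N^m$ the number $\nu(\mu,k)$ counts the isolated points of $\B_\mu$ with rotation vector $k$. By Proposition \ref{bounds}, there are $O(R^{m-1})$ isolated points whose rotation vector has a zero entry. Lemma \ref{lattice} therefore gives
\[
N(\mu)=\sum_{k\in\N_0^m}\nu(\mu,k)+O(R^{m-1})=\bigl(C_*+o(1)\bigr)R^m
\]
for some $C_*\in[0,\infty)$. We have to show that $C_*>0$.

Apply Lemma \ref{lattice} to the characteristic function of the set of singular vectors. By Proposition \ref{singular}, only $O(R^{m-1})$ of them lie in $\N^m$. Call $k\in\N_0^m\cap[0,C_0R]^m$ {\em bad} if one of its entries is at most $1$, or if $k+i$ is singular for some $i\in\{-1,0,1\}^m$. There are $O(R^{m-1})$ bad vectors. We claim that
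\begin{equation}\label{bad}
\begin{array}{c}
\text{if $u\in\B_\mu$ has an unbalanced vertex and is not isolated,}\\
\text{then its rotation vector is bad.}
\end{array}
\end{equation}
Indeed, let $k$ be this vector, and suppose that all its entries are at least $2$. By Remark \ref{open}, infinitely many bound states near $u$ have an unbalanced vertex and a rotation vector in $k+\{-1,0,1\}^m$. One of these finitely many vectors is then singular.

For large $\mu$, Proposition \ref{exist} provides at least $cR^m$ bound states $u_k$. They are distinct, since $u_k$ determines $k$ through its zeros, and at most $2^m$ of them share a rotation vector. Each of them is isolated or has an unbalanced vertex. By \eqref{bad}, all but $O(R^{m-1})$ of them are isolated, so $C_*\ge c>0$. If $p<6$, they have negative energy by \eqref{ener}. This proves (ii).

Under the assumption of (iii), every bound state has an unbalanced vertex. By \eqref{bad}, the points of $\B_\mu$ that are not isolated lie in $O(R^{m-1})$ of the sets $X(\mu,k)$. Each of these sets meets at most $B$ components of $\B_\mu$, and (iii) follows.
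\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Apply Proposition \ref{exist}(b) along a sequence $r\to\infty$, and note that $\gamma+3>0$.
\end{proof}

We turn to the bound states that are not in $\B_\mu$. The first part of the next statement is essentially contained in \cite{CFN,NPS}.

\begin{proposition}\label{nonpos}
Let $p>2$. If $\G$ has a loop, then for every $\mu>0$ there are infinitely many bound states of mass $\mu$ with $\lambda<0$. If $\G$ has no loops then, for almost every $((\ell_e)_e,\mu)\in(0,\infty)^{m+1}$, there is no bound state of mass $\mu$ with $\lambda\le0$.
\end{proposition}

\begin{proof}
Let $w$ be an odd solution of $w''+w+|w|^qw=0$ with amplitude $A$, and define $T$ and $M$ as before. On a loop of length $\ell$ put $u(x)=\omega^{2/q}w(\omega x)$, with $\omega=jT/\ell$ and $j\in\N$, and put $u=0$ elsewhere. This is a bound state with $\lambda=-\omega^2$ and mass $j^{4/q}\ell^{-\gamma}T^\gamma M$. The function $T^\gamma M$ is positive and continuous in $A$, and tends to zero with $A$. So the mass $\mu$ is attained for every large $j$.

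Now let $\G$ have no loops, and let $u$ be a bound state with $\lambda\le0$. On each edge, $h=|u'|^2-\lambda u^2+\frac2p\kappa|u|^p$ is constant. Hence $u$ vanishes on the half--lines, and on each bounded edge it is either zero or periodic with $h_e>0$. Let $\G'$ be the union of the $m'\geq 1$ edges on which $u\not\equiv0$. There are finitely many possibilities for $\G'$, and we fix one. Let $Z$ be the set of the vertices of $\G'$ that lie on some edge outside $\G'$. Then $u=0$ on $Z$, and every component of $\G'$ meets $Z$.

For fixed $\lambda$, consider the values of $(u,u')$ at the ends of $\G'$ that are compatible with the vertex conditions, with $u=0$ on $Z$, and with the conservation of $h_e>0$. We claim that they form a set of dimension at most $m'-1$. We may assume that $\G'$ is connected. We repeat the proof of Lemma \ref{dim} on $\G'$, with $\lambda s^2-\frac2p|s|^p$ in place of $W(s)$ and with zero right--hand side in \eqref{kir}. Since $a_\vv=0$ on $Z$, the bound \eqref{dimbound} becomes $m'-P+c+|D\setminus Z|$. There are three cases.

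If some vertex is unbalanced and $D\cap Z\ne\emptyset$, the inequality $P\ge c+|D|$ proves the claim.

If $D\cap Z=\emptyset$, the vertices of $Z$ are unbalanced, and the bound is at most $m'$. The Kirchhoff condition at a vertex of $Z$ is a linear relation among the values of $\sqrt h$ on the chains. The relation is nontrivial, since the vertex is unbalanced, and it lowers the bound by one.

If all the vertices are balanced, then $P=m'$ and the bound is $c+|D\setminus Z|$. As there are no loops, $c\le m'/2$. By \eqref{reduced} the vertices outside $Z$ have degree at least four, so $4|D\setminus Z|<2m'$. The bound is therefore less than $m'$, and the claim is proved.

Letting $\lambda$ vary, we obtain a definable set of dimension at most $m'$, which is a finite union of $C^1$ manifolds. Along each of them, by the implicit function theorem, the possible lengths of the edges of $\G'$ and the corresponding mass are locally given by countably many $C^1$ functions. Their values form a null set in $\R^{m'+1}$, and the conclusion follows.
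\end{proof}

We end with two comments. The proof expresses the constant in \eqref{weyl} as
\[
C_*=\int_{(0,\infty)^m}\lim_{\mu\to\infty}\nu(\mu,\mu^{q/4}y)\,dy,
\]
but we have not evaluated it in closed form. As for the tools, the existence of at least $c\,\mu^{m(p-2)/4}$ bound states and Theorem \ref{super} use only Sections \ref{setting}--\ref{construction}, and are thus independent of o--minimality. The result of \cite{KRS} is needed only for irrational $p$.

\end{document}
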